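\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title{Higher genus Riemann minimal surfaces via spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The minimal surfaces discovered by B. Riemann \cite{Rie} are properly embedded, singly periodic, and meet each horizontal plane in a circle or a line. They have genus zero, and their planar ends accumulate at two limit ends. W. H. Meeks, J. P\'erez and A. Ros \cite{MPR} proved that they are the only properly embedded minimal surfaces of genus zero and infinite topology, and that they model the limit ends of any such surface of finite genus.

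\medskip

The first examples of positive genus $k$ are due to L. Hauswirth and F. Pacard \cite{HP}, who glued two half Riemann surfaces to a bent Costa-Hoffman-Meeks surface. Their restriction $k\leq 37$ comes from a nondegeneracy theorem of S. Nayatani \cite{Nay}, which F. Morabito \cite{Mor} later extended to all $k$. A second construction, valid in every genus, was given by F. Morabito and M. Traizet \cite{MT}. They join a stack of planes by small catenoidal necks, using the theory of holomorphic differentials on surfaces with infinitely many opened nodes developed in \cite{T2}. The asymptotic behavior of their examples follows from \cite[Theorem 8.1]{MPR}.

\medskip

We give here a short proof of the following result, which contains the main theorem of \cite{HP}.

\begin{theorem}\label{th:main}
For every $k\geq 1$ there is a continuous family $(M_t)_{0<t<t_0}$ of properly embedded minimal surfaces of genus $k$, no two of them similar, with infinitely many horizontal planar ends and two limit ends.

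The limit ends are asymptotic to half Riemann surfaces. More precisely, for each $t$ there are a Riemann minimal surface $R_t$ and vectors $\tau_\pm\in\R^3$ such that, outside a horizontal slab, $M_t$ consists of normal graphs over an upper half of $R_t+\tau_+$ and a lower half of $R_t+\tau_-$, for functions which decay exponentially in $|x_3|$.
\end{theorem}

Let us describe the argument. As in \cite{MT}, consecutive planes of a stack are joined by one neck, except for one pair which is joined by $k+1$ necks. The difference is that we describe the surface by a pair of spinors, instead of a Gauss map and a height differential. The condition that two spinors extend across a neck is \emph{linear}, and it reduces to an equation $A=1+t^2K^2A$, where $K$ is an explicit bounded operator. Moreover one of the two spinors visibly has no zero on each plane. So there are no zeros and poles to match, and no theory of differentials on noncompact surfaces is needed.

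The periods are holomorphic functions of the unknowns, so crude uniform bounds give Lipschitz bounds, and the whole problem is solved by a single contraction. This contraction couples each plane only to nearby planes, which yields the asymptotic behavior as well. Apart from elementary complex analysis, we only use Riemann's description of the minimal surfaces foliated by circles.

\medskip

Several ingredients are borrowed. The positions of the necks are those found by M. Traizet \cite{T1}. Their nondegeneracy is proved in \cite{T1}, \cite{MT}, and we reprove it by the polynomial method of Stieltjes. The way we organize the period problem also comes from these two papers. For the spinor representation we refer to R. Kusner and N. Schmitt \cite{KS}. Spinors on a sewn surface are classically given by Poincar\'e series or geometric series, see for instance \cite{TZ}. Exponential convergence to a periodic surface was obtained in a related setting by H. Chen and M. Traizet \cite{CT}.

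\medskip

Section 2 deals with the positions of the necks and Section 3 with the spinors. We close the periods in Section 4 and prove embeddedness in Section 5. In Section 6 we identify the limit ends and complete the proof.

\section{The configuration of the necks}

We fix an integer $n\geq 1$. The value $n=k+1$ will produce $M_t$, and the value $n=1$ will produce $R_t$. The small constants $\rho,\eta,t_0$ below are chosen to suit both values. Unless otherwise stated, the constants $C$ and those implicit in $O(\cdot)$ depend only on $n$.

\medskip

Take copies of $\C$ indexed by $m\in\Z$, called \emph{sheets}. Sheets $m$ and $m+1$ will be joined by $n_m$ necks, where $n_0=n$ and $n_m=1$ for $m\neq0$. Each neck has one foot on each of these two sheets. We write $E_m=E_m^+\cup E_m^-$ for the set of feet on sheet $m$, where $E_m^+$ consists of the $n_m$ feet of necks going up and $E_m^-$ of the $n_{m-1}$ feet of necks going down. If $e$ is a foot, $\hat e$ is the other foot of the same neck, and $f\sim e$ means that $f\neq e$ lies on the same sheet as $e$. We label $E_0^+=\{1,\dots,n\}$, so that $E_1^-=\{\hat 1,\dots,\hat n\}$.

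A \emph{configuration} assigns to each foot a position $p_e\in\C$ and a size $r_e\in\C$, subject to
\begin{equation}\label{eq:norm}
r_{\hat e}=-r_e,\qquad p_{\hat 1}=0,\qquad p_e=0\quad\text{if } e\in E_m^-,\ m\neq 1 .
\end{equation}
We set
\[
\Phi_e:=\sum_{f\sim e}\frac{r_e\,r_f}{p_e-p_f},\qquad\text{so that}\qquad\sum_{e\in E_m}\Phi_e=0 .
\]
As the necks shrink, the period problem will reduce to the system
\begin{equation}\label{eq:model}
\begin{gathered}
\sum_{e\in E_m^+}r_e=-1,\qquad \sum_{e\in E_m^+}\Phi_e=i\qquad (m\in\Z),\\[1mm]
\im r_j=0,\qquad \re(r_j-r_{j+1})=0,\qquad \Phi_{\hat\jmath}=\overline{\Phi_j},\\[1mm]
p_{j+1}-p_j+\overline{p_{\widehat{j+1}}-p_{\hat\jmath}}=0\qquad(1\leq j<n).
\end{gathered}
\end{equation}

Let $\kappa:=\frac{n+1}{2n}$ and $s_j:=-\cot\frac{j\pi}{n+1}$, so that $s_1<\dots<s_n$. We define a configuration $(p^0,r^0)$ by (\ref{eq:norm}), by $r^0_e=-1/n_m$ for $e\in E_m^+$, and by
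\[
p_j^0=\kappa(s_j+i),\qquad p^0_{\hat\jmath}=\kappa(s_1-s_j),\qquad
p_e^0=\begin{cases}\kappa(s_1+i)& e\in E_1^+,\\ i& e\in E_m^+,\ m\neq0,1.\end{cases}
\]
Let $\mathcal X$ be the complex Banach space of bounded displacements $v=(p-p^0,r-r^0)$ which respect (\ref{eq:norm}), with the sup norm. Moving all terms to the left, we write (\ref{eq:model}) as $\mathcal P_0(v)=0$, where $\mathcal P_0$ takes values in a real Banach space of bounded sequences. Near $v=0$, the components of $\mathcal P_0$ have uniformly bounded second derivatives.

\begin{lemma}\label{le:conf}
We have $\mathcal P_0(0)=0$, and $L:=D\mathcal P_0(0)$ has a bounded inverse.
\end{lemma}

\begin{proof}
The equations which do not involve $p$ form an invertible affine system for $r$, whose solution is $r^0$. For $m\neq0,1$, the remaining equation on sheet $m$ is $r_er_f/p_e=i$, where $E_m^+=\{e\}$ and $E_m^-=\{f\}$. It determines $p_e$ nondegenerately, in the same way for all such $m$, and gives $p_e=i$ when $r=r^0$. Thus $L$ is block triangular, and it remains to study the $2n$ complex equations for the $2n$ free points of sheets $0$ and $1$, with $r=r^0$. Each of the reductions below preserves both the solutions and the invertibility of the differential.

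The last line of (\ref{eq:model}) says that $p_{\hat\jmath}=\overline{p_1-p_j}$, which eliminates these unknowns. Write the position of the foot in $E_1^+$ as $\overline{p_1-q}$. Since $\sum_{E_1}\Phi_e=0$, the equation $\sum_{E_1^+}\Phi_e=i$ can be replaced by $\Phi_{\hat n}=\overline{\Phi_n}$. We are left with
\begin{equation}\label{eq:red}
\frac2n\sum_{l\neq j}\frac1{p_j-p_l}-\frac1{p_j}-\frac1{p_j-q}=0\quad(1\leq j\leq n),\qquad -\frac1n\sum_{j=1}^n\frac1{p_j}=i .
\end{equation}
Let $P(z):=\prod_j(z-p_j)$. The polynomial
\[
\mathcal LP:=z(z-q)P''-n(2z-q)P'+n(n+1)P
\]
has degree less than $n$. Its value at $p_j$ is the left side of the $j$-th equation in (\ref{eq:red}) times the nonzero factor $np_j(p_j-q)P'(p_j)$. So the first $n$ equations amount to $\mathcal LP=0$, an affine system for the $n$ lower coefficients of $P$. The kernel of the second order operator $\mathcal L$ is spanned by $z^{n+1}$ and $(z-q)^{n+1}$, and contains no nonzero polynomial of degree less than $n$. Hence this system is invertible and
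\[
P(z)=\frac{z^{n+1}-(z-q)^{n+1}}{(n+1)\,q}.
\]
The last equation in (\ref{eq:red}) now reads $\frac{P'(0)}{nP(0)}=-\frac{n+1}{nq}=i$. It has the simple root $q=2i\kappa$, for which the zeros of $P$ are the points $\kappa(s_j+i)$.
\end{proof}

\section{A family of spinors on a chain of planes}

We identify $\R^3$ with $\C\times\R$ and denote by $\sigma(y,x_3):=(-\bar y,x_3)$ the reflection in the plane $x_1=0$. If $t>0$ and $a,b$ are holomorphic functions, the form
\begin{equation}\label{eq:omega}
\omega:=\left(a^2\,dz-t^2\,\overline{b^2\,dz},\ 2t\re(ab\,dz)\right)
\end{equation}
is closed, and its local primitives are harmonic and conformal, with induced metric $(|a|^2+t^2|b|^2)^2|dz|^2$. They are therefore minimal immersions wherever $a\neq0$. This is the spinor representation, the spinors being $a\sqrt{dz}$ and $tb\sqrt{dz}$.

\medskip

Fix $\rho\in(0,1)$ so that the points $p^0_e$ of any one sheet are at least $4\rho$ apart. We consider configurations with $\|v\|\leq2\eta$, where $\eta<1/2$ is so small that the $p_e$ of a sheet are at least $3\rho$ apart and $\frac1{2n}\leq|r_e|\leq2$. The parameter $t\in(0,t_0)$ is small. We set
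\[
\Omega_m:=\{z\in\C\ :\ |z-p_e|\geq t|r_e|\ \text{ for all } e\in E_m\}.
\]
Near the two feet of a neck we use the coordinates $w=z-p_e$ and $\hat w=\hat z-p_{\hat e}$. The relation
\begin{equation}\label{eq:glue}
w\,\hat w=-t^2r_e^2
\end{equation}
identifies the annulus $N_e:=\{t^2|r_e|^2/\rho<|w|<\rho\}$ with $N_{\hat e}$. It identifies the boundary circle $|w|=t|r_e|$, which we call the \emph{waist}, with $|\hat w|=t|r_e|$, and exchanges the two sides of these circles. Gluing the domains $\Omega_m$ along the waists, we obtain a Riemann surface $\Sigma$, of which the $N_e$ are charts.

After a point $\infty_m$ is added to each sheet, sheets $0$ and $1$ together form a surface of genus $n-1$ with two boundary circles, and the other sheets are annuli attached to it in two chains. Hence $\Sigma$ has genus $n-1$, and its ends are the points $\infty_m$ and two limit ends.

\medskip

Let $\mathcal H$ be the Banach space of bounded families $A=(A_e)$, indexed by the feet, of holomorphic functions on the disc $|w|<\rho$, with the sup norm. For $A\in\mathcal H$ the function
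\[
T_eA\,(z):=\frac{r_e}{z-p_e}\,A_{\hat e}\!\left(\frac{-t^2r_e^2}{z-p_e}\right)
\]
is holomorphic for $|z-p_e|>t^2|r_e|^2/\rho$ and vanishes at infinity. The formula
\[
(KA)_e(w):=\sum_{f\sim e}T_fA\,(p_e+w)
\]
defines a linear operator on $\mathcal H$ with $\|K\|\leq C$. Given $A\in\mathcal H$, we put $B:=KA$ and define on sheet $m$
\begin{equation}\label{eq:ab}
a_m:=1+t^2\sum_{e\in E_m}T_eB,\qquad b_m:=\sum_{e\in E_m}T_eA .
\end{equation}
We denote by $\omega_m$ the corresponding form (\ref{eq:omega}).

\begin{lemma}\label{le:match}
Assume that
\begin{equation}\label{eq:A}
A=1+t^2K^2A .
\end{equation}
Let $(a,b)$ and $(\hat a,\hat b)$ be the functions (\ref{eq:ab}) on the sheets of $e$ and of $\hat e$. Then, under the identification (\ref{eq:glue}),
\begin{equation}\label{eq:match}
a^2\,dz=t^2\hat b^2\,d\hat z,\qquad t^2b^2\,dz=\hat a^2\,d\hat z,\qquad ab\,dz=\hat a\hat b\,d\hat z .
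\end{equation}
Consequently the forms $\sigma^m\omega_m$ define a closed $\R^3$-valued form on $\Sigma$.
\end{lemma}

\begin{proof}
Isolating the term of index $e$ in (\ref{eq:ab}) and using $A=1+t^2KB$ and $B=KA$, we find in $N_e$
\[
a=A_e(w)+\frac{t^2r_e}{w}\,B_{\hat e}(\hat w),\qquad b=B_e(w)+\frac{r_e}{w}\,A_{\hat e}(\hat w).
\]
Since $t^2r_{\hat e}/\hat w=w/r_e$, the first formula, written for $\hat e$, gives
\[
\hat a=A_{\hat e}(\hat w)+\frac{w}{r_e}\,B_e(w)=\frac{w}{r_e}\,b .
\]
By symmetry $a=(\hat w/r_{\hat e})\,\hat b=(t^2r_e/w)\,\hat b$. As $d\hat z=(tr_e/w)^2dz$, we obtain (\ref{eq:match}). These identities say that $\omega_{m+1}=\sigma\omega_m$ in the necks between sheets $m$ and $m+1$.
\end{proof}

Equation (\ref{eq:A}) could be solved at once by a geometric series. It will be more convenient to solve it together with the period problem. We write $A=1+tU$, and take as our unknown
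\[
u=(v,U)\in\mathcal X\times\mathcal H,\qquad \|u\|:=\max(\|v\|,\|U\|)\leq2\eta .
\]
Let $d=d(z):=\min_{e\in E_m}|z-p_e|$. Directly from (\ref{eq:ab}), whether or not (\ref{eq:A}) holds,
\begin{equation}\label{eq:est}
a_m=1+O\!\left(\frac{t^2}{d}\right),\qquad b_m=\sum_{e\in E_m}\frac{r_e}{z-p_e}+O\!\left(\frac td\right)
\end{equation}
wherever these functions are defined. In particular $a_m=1+O(t)$ has no zero in $\Omega_m$, and
\begin{equation}\label{eq:estab}
a_mb_m=\sum_{e\in E_m}\frac{r_e}{z-p_e}+O\!\left(\frac td\right)\qquad\text{in }\Omega_m .
\end{equation}

\section{The period problem}

For $e\in E_m$, we integrate over the circle $|z-p_e|=\rho/2$ and obtain from (\ref{eq:est}) and (\ref{eq:estab})
\begin{equation}\label{eq:VF}
V_e:=\frac1{2\pi i}\oint a_mb_m\,dz=r_e+O(t),\qquad F_e:=\frac1{4\pi i}\oint b_m^2\,dz=\Phi_e+O(t).
\end{equation}

Next, for $1\leq j<n$, consider the segments
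\[
I_j:=[\,p_j-tr_j,\ p_{j+1}+tr_{j+1}\,],\qquad \hat I_j:=[\,p_{\hat\jmath}-tr_{\hat\jmath},\ p_{\widehat{j+1}}+tr_{\widehat{j+1}}\,]
\]
on sheets $0$ and $1$ respectively. Their endpoints correspond under (\ref{eq:glue}), so that together they form a loop in $\Sigma$. When $v=0$ they leave the waists radially and stay away from the other feet. So, if $\eta$ is small, they lie in $\Omega_0$ and $\Omega_1$, and along them $d$ is comparable to $t$ plus the distance to the nearest endpoint. Thus $\int d^{-1}|dz|=O(|\log t|)$ and $\int d^{-2}|dz|=O(1/t)$, and (\ref{eq:est}), (\ref{eq:estab}) give
\begin{equation}\label{eq:seg}
\begin{gathered}
\int_{I_j}a_0^2\,dz=p_{j+1}-p_j+O(t),\qquad t^2\int_{I_j}b_0^2\,dz=O(t),\\
\frac1{|\log t|}\int_{I_j}a_0b_0\,dz=r_j-r_{j+1}+O\!\left(\frac1{|\log t|}\right).
\end{gathered}
\end{equation}
The same holds on $\hat I_j$, with hats on the indices. We define $H_j\in\C$ and $Z_j\in\R$ by
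\[
\int_{I_j}\omega_0-\int_{\hat I_j}\sigma\omega_1=\left(H_j,\ 4t|\log t|\,Z_j\right).
\]
Then
\[
H_j=p_{j+1}-p_j+\overline{p_{\widehat{j+1}}-p_{\hat\jmath}}+O(t),\qquad Z_j=\re(r_j-r_{j+1})+O\!\left(\frac1{|\log t|}\right).
\]
The system we want to solve is
\begin{equation}\label{eq:per}
\begin{gathered}
\sum_{e\in E_m^+}V_e=-1,\qquad \sum_{e\in E_m^+}F_e=i\qquad(m\in\Z),\\[1mm]
\im V_j=0,\qquad Z_j=0,\qquad F_{\hat\jmath}=\overline{F_j},\qquad H_j=0\qquad(1\leq j<n).
\end{gathered}
\end{equation}
Comparing with (\ref{eq:model}), we see that it has the form $\mathcal P_0(v)+\mathcal R_t(u)=0$, with $\|\mathcal R_t(u)\|\leq C/|\log t|$.

\begin{proposition}\label{pr:fix}
If $\eta$ and then $t_0$ are chosen small enough, then for each $t\in(0,t_0)$ the equations (\ref{eq:A}) and (\ref{eq:per}) have a unique common solution $u$ with $\|u\|\leq\eta$. It depends continuously on $t$, and $\|u\|\leq C/|\log t|$.
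\end{proposition}

\begin{proof}
The solutions are the fixed points of
\begin{equation}\label{eq:Psi}
\Psi_t(v,U):=\Big(v-L^{-1}\mathcal P_0(v)-L^{-1}\mathcal R_t(v,U),\ \ tK^2(1+tU)\Big).
\end{equation}
By Lemma~\ref{le:conf}, we can fix $\eta$ so that $v\mapsto v-L^{-1}\mathcal P_0(v)$ is $\frac14$-Lipschitz for $\|v\|\leq\eta$.

The error terms in (\ref{eq:VF}) and (\ref{eq:seg}), and the value of $tK^2(1+tU)$ at any given $e$ and $w$, are holomorphic functions of $u$. They are bounded by $C/|\log t|$ in the ball of radius $2\eta$. Cauchy's estimate on complex lines shows that they are $C/(\eta|\log t|)$-Lipschitz in the ball of radius $\eta$. Each component of $\mathcal R_t$ is a fixed linear combination of such error terms and their conjugates. Hence, for $t$ small, $\Psi_t$ is $\frac12$-Lipschitz in this ball. Since $\|\Psi_t(0)\|\leq C/|\log t|$, it maps the ball into itself and has there a unique fixed point, of norm at most $2\|\Psi_t(0)\|$.

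Finally, $V_e$, $F_e$ and $tK^2(1+tU)$ are holomorphic and uniformly bounded for small complex $t$, and the finitely many $H_j$, $Z_j$ are continuous in $t>0$. So $\Psi_t(u)$ is continuous in $t$, and so is the fixed point.
\end{proof}

From now on $u$ denotes this solution.

\begin{proposition}\label{pr:imm}
The forms $\sigma^m\omega_m$ are the differential of a conformal minimal immersion $X:\Sigma\to\R^3$. Moreover $a_m-1$ and $b_m$ vanish to order at least two at infinity.
\end{proposition}

\begin{proof}
The map (\ref{eq:glue}) sends a positively oriented circle about $p_e$ to a negatively oriented circle about $p_{\hat e}$. So (\ref{eq:match}) gives $V_{\hat e}=-V_e$ and $\oint a_m^2\,dz=-4\pi i\,t^2F_{\hat e}$. The period of $\omega_m$ around $p_e$ is therefore
\[
\left(4\pi i\,t^2\,(\overline{F_e}-F_{\hat e}),\ -4\pi t\im V_e\right).
\]
By (\ref{eq:per}), all the $V_e$ are real. Since $b_m^2=O(z^{-2})$ at infinity, we have $\sum_{E_m}F_e=0$ for all $m$. Hence
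\[
\sum_{e\in E_m^+}F_{\hat e}=-\sum_{e\in E_{m+1}^+}F_e=-i=\sum_{e\in E_m^+}\overline{F_e}.
\]
Together with the equations $F_{\hat\jmath}=\overline{F_j}$ for $j<n$, this shows that $F_{\hat e}=\overline{F_e}$ for every $e$. Thus the periods around the waists vanish. The homology of $\Sigma$ is generated by the waists and the loops $I_j\cup\hat I_j$, whose periods vanish because $H_j=Z_j=0$. So $X$ is well defined, and it is an immersion since $a_m\neq0$ in $\Omega_m$.

The coefficient of $1/z$ at infinity in $a_mb_m$ is $\sum_{E_m}V_e=-1+1=0$. In $a_m^2$ it is $-2t^2\sum_{E_m}\overline{F_e}=0$. Since $a_m(\infty)=1$ and $b_m(\infty)=0$, the last assertion follows.
\end{proof}

\section{The embeddedness of the surfaces}

On $\Omega_m$ we write $X=\sigma^m(y_m,x_3)$, and we let $d_\pm(z)$ be the minimum of $1$ and of the distances $|z-p_e|$, $e\in E_m^\pm$. By Proposition~\ref{pr:imm}, there are constants $c_m\in\C$ and $h_m\in\R$ such that $y_m-z-c_m$ and $x_3-h_m$ tend to $0$ at infinity. So $\infty_m$ is a horizontal planar end at height $h_m$.

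\begin{lemma}\label{le:shape}
In $\Omega_m$ we have
\begin{gather}
|dy_m-dz|\leq C\,t^2d^{-2}\,|dz|,\qquad y_m=z+c_m+O(t),\label{eq:hor}\\
x_3=h_m+2t\left(\frac{\log d_-}{n_{m-1}}-\frac{\log d_+}{n_m}\right)+O(t).\label{eq:ver}
\end{gather}
\end{lemma}

\begin{proof}
Consider the functions $a_m-1$ and $a_mb_m-\sum_{E_m}r_e^0/(z-p_e)$. The first is $O(t^2/d)$ by (\ref{eq:est}). The second is $O(1/(d\,|\log t|))$ by (\ref{eq:estab}) and the bound on $\|u\|$. Both vanish to order two at infinity, since $\sum_{E_m}r^0_e=0$. The maximum principle, applied to their products with $z^2$ outside a fixed large disc, improves both bounds by a factor $(1+|z|)^{-1}$. In particular $a_m^2-1$ and $t^2b_m^2$ are $O(t^2/d^2)$, which is the first estimate.

Any point of $\Omega_m$ can be joined to infinity by a path along which
\[
\int\frac{|dz|}{d^2}\leq\frac Ct,\qquad\int\frac{|dz|}{d\,(1+|z|)}\leq C|\log t| ;
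\]
it suffices to begin by moving radially away from the nearest foot. Integrating along this path, we get the second estimate and $x_3=h_m+2t\sum_{E_m}r_e^0\log|z-p_e|+O(t)$, which implies (\ref{eq:ver}).
\end{proof}

\begin{proposition}\label{pr:emb}
For $t$ small enough, $X$ is a proper embedding.
\end{proposition}

\begin{proof}
Set $\ell_m:=h_m+2t|\log t|/n_m$. Computing the height of a waist from both sides with (\ref{eq:ver}), we find $h_{m+1}=\ell_m+2t|\log t|/n_m+O(t)$. Hence $\ell_{m+1}-\ell_m\geq t|\log t|/n$. Using (\ref{eq:ver}) again, together with $t/(2n)\leq d_\pm\leq1$, we get
\begin{equation}\label{eq:slab}
\ell_{m-1}+\frac{2t}n\log\frac{d_-}t-Ct\ \leq\ x_3\ \leq\ \ell_m-\frac{2t}n\log\frac{d_+}t+Ct\qquad\text{in }\Omega_m .
\end{equation}
So a compact subset of $\R^3$ meets only finitely many of the sets $X(\Omega_m)$. As $X$ is proper on each $\Omega_m$ by (\ref{eq:hor}), it is proper.

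Assume that $X(z_1)=X(z_2)$ for two distinct points $z_1\in\Omega_m$ and $z_2\in\Omega_l$ of $\Sigma$, with $m\leq l$. We claim that there is a neck such that both points lie in its portion
\begin{equation}\label{eq:core}
\Lambda^{-1}\leq|\zeta|\leq\Lambda,\qquad\zeta:=\frac{z-p_e}{t\,r_e},
\end{equation}
where $\Lambda$ depends only on $n$.

Suppose first that $l>m$. Then (\ref{eq:slab}) forces $l=m+1$, and also $d_+(z_1)\leq Ct$ and $d_-(z_2)\leq Ct$. So each of the two points is within $Ct$ of a waist joining these two sheets. By (\ref{eq:hor}), its image is horizontally within $Ct$ of the image of that waist, while the images of two different such waists are horizontally at least $2\rho$ apart. The two waists therefore coincide, as claimed.

Suppose now that $l=m$. Then $|z_1-z_2|\leq Ct$ by (\ref{eq:hor}). Fix $\Lambda_0\geq2$ so that $|dy_m-dz|\leq\frac12|dz|$ in the region $d\geq\Lambda_0t$. Two points of this region can be joined within it by a path of length at most $\frac\pi2$ times their distance, obtained from a segment by replacing chords with arcs. As $\frac\pi4<1$, the map $y_m$ is injective there. So one of $z_1,z_2$ is within $\Lambda_0t$ of some $p_e$, and both are within $(\Lambda_0+C)t$ of it. This proves the claim.

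On the annulus (\ref{eq:core}), the estimates (\ref{eq:est}) give $a_m=1+O(t)$ and $tb_m=\zeta^{-1}+O(t)$. Since $r_e\to r_e^0\in\R$, we conclude that
\[
\frac{\omega_m}{t\,r^0_e}\longrightarrow d\left(\zeta+\frac1{\bar\zeta},\ 2\log|\zeta|\right)
\]
as $t\to0$, uniformly in $\zeta$ and $e$. The limit is the differential of an embedding of this compact annulus onto a piece of a catenoid. Hence $X$ is injective on (\ref{eq:core}) for $t$ small, a contradiction.
\end{proof}

\section{The limit ends and the proof of the main result}

We first identify the surface obtained for $n=1$. We use the classical theorem of Riemann (\cite{Rie}, see also \cite{MP}): a minimal surface foliated by arcs of circles or lines lying in parallel planes is contained in a plane, a helicoid, a catenoid or one of Riemann's minimal surfaces.

\begin{lemma}\label{le:riem}
When $n=1$, the surface $R_t:=X(\Sigma)$ is one of Riemann's minimal surfaces.
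\end{lemma}

\begin{proof}
When $n=1$, the equations and the ball of Proposition~\ref{pr:fix} are invariant under the shift $m\mapsto m+1$. They are also invariant under $(p,r,U)\mapsto(-\bar p,\bar r,U^*)$, where $f^*(z):=\overline{f(-\bar z)}$. Indeed, this substitution changes $B$ into $-B^*$, $K^2A$ into $(K^2A)^*$, $(a_m,b_m)$ into $(a_m^*,-b_m^*)$, and $(V_e,F_e)$ into $(\overline{V_e},-\overline{F_e})$. By uniqueness, all the sheets carry the same data $(a,b)$, with $a^*=a$ and $b^*=-b$.

Let $S$ be the automorphism of $\Sigma$ induced by the shift. By Lemma~\ref{le:match} and Proposition~\ref{pr:imm}, the formulas
\[
\theta:=2t\,ab\,dz,\qquad g:=(tb/a)^{(-1)^m}
\]
define a holomorphic form and a meromorphic function on the torus $(\Sigma\cup\{\infty_m\}_{m\in\Z})/S^2$, and
\[
dX=\left(\tfrac12\big(g^{-1}\theta-\overline{g\,\theta}\big),\ \re\theta\right).
\]
A nonzero holomorphic form on a torus has no zero. So $g$ has a double zero at $\infty_0$, a double pole at $\infty_1$, and no other zero or pole. It is thus an affine function of a translate of the Weierstrass function $\wp$, and $(dg/\theta)^2$ is a cubic polynomial in $g$ which vanishes at $g=0$. Hence $\lambda:=dg/(g\,\theta)$ satisfies
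\[
\lambda^2=\alpha_+g+\beta+\alpha_-g^{-1}
\]
for some constants $\alpha_\pm,\beta$. The map $S$ changes $(g,\theta,\lambda)$ into $(1/g,\theta,-\lambda)$, so $\alpha_+=\alpha_-$. The map $z\mapsto-\bar z$ changes them into $(-\bar g,\bar\theta,\bar\lambda)$, so $\alpha_+$ is imaginary and $\beta$ is real. Writing $g=e^{\phi+i\psi}$ and $\alpha_+=i\alpha$, we obtain
\[
\lambda^2=2i\alpha\cosh(\phi+i\psi)+\beta,\qquad d\lambda=i\alpha\sinh(\phi+i\psi)\,\theta,\qquad\alpha,\beta\in\R .
\]
Locally, write $\theta=d(x_3+is)$. A horizontal section, parameterized by $s$, has velocity $ie^{-i\psi}\cosh\phi$, and hence curvature $-\psi_s/\cosh\phi$. Since $\phi_s+i\psi_s=i\lambda$, the two formulas above give
\[
\phi_s\psi_s=-\alpha\cosh\phi\,\cos\psi,\qquad\psi_{ss}=-\alpha\sinh\phi\,\cos\psi .
\]
It follows that $(\psi_s/\cosh\phi)_s=0$, so the horizontal sections are circles or lines. As $R_t$ is properly embedded and has infinitely many ends, it is one of Riemann's surfaces.
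\end{proof}

We now take $n=k+1$, and mark with a superscript $R$ the objects obtained for $n=1$ and the same $t$. Let $u_m$ be the part of $u$ consisting of $p_e-p^0_e$ and $U_e$ for $e\in E_m$, and of $r_e-r^0_e$ for $e\in E_m^+$. For $|m|\geq2$, the components $u_m$ and $u_m^R$ belong to the same space.

\begin{lemma}\label{le:decay}
For $|m|\geq2$ we have $\|u_m-u_m^R\|\leq C\,2^{-|m|/3}$.
\end{lemma}

\begin{proof}
The functions $a_m$, $b_m$ and $(K^2A)_e$, $e\in E_m$, involve only the $u_l$ with $|l-m|\leq2$. For $m\neq0,1$, the proof of Lemma~\ref{le:conf} shows that the $m$-th component of $L^{-1}$ involves only the equations of indices $m$ and $m-1$. So, for $|m|\geq5$, the $m$-th component of the map (\ref{eq:Psi}) involves only the $u_l$ with $|l-m|\leq3$, and it is given by the same formula for $\Psi_t$ as for $\Psi_t^R$.

For $N\geq2$, let $D_N:=\sup_{|m|\geq N}\|u_m-u_m^R\|$. Define $\tilde u$ by $\tilde u_m=u_m$ if $|m|\geq N$ and $\tilde u_m=u_m^R$ otherwise. If $|m|\geq N+3$, then $u_m=\Psi_t(u)_m=\Psi_t^R(\tilde u)_m$. Since $\Psi^R_t$ is $\frac12$-Lipschitz and fixes $u^R$,
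\[
D_{N+3}\leq\|\Psi_t^R(\tilde u)-\Psi_t^R(u^R)\|\leq\tfrac12\,D_N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $M_t:=X(\Sigma)$, translated so that a fixed point of sheet $0$ is sent to the origin. By Section 3 and Propositions~\ref{pr:fix}, \ref{pr:imm} and \ref{pr:emb}, this is a continuous family of properly embedded minimal surfaces of genus $k$, with horizontal planar ends $\infty_m$ and two limit ends.

\medskip

Let us fix $t$, allow the constants to depend on it, and put $\varepsilon_m:=2^{-|m|/3}$. Let $W$ be the domain $\Omega^R_m$ with the radii of its holes halved; it does not depend on $m$. For $|m|$ large, $W$ contains $\Omega_m$, and it is a chart of both $\Sigma$ and $\Sigma^R$ around sheet $m$. By (\ref{eq:ab}) and Lemma~\ref{le:decay}, the differences $a_m-a^R$ and $b_m-b^R$ are $O(\varepsilon_m)$ in $W$. They vanish to order two at infinity, so by the maximum principle they are $O(\varepsilon_m(1+|z|)^{-2})$. After integration we find vectors $\tau_m$ such that, in this chart,
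\[
X-X^R=\tau_m+O(\varepsilon_m).
\]
By Cauchy's estimates, all derivatives of $X-X^R$ are also $O(\varepsilon_m)$ on any fixed smaller neighborhood of $\Omega^R_m$.

For $e\in E_m^+$, the point $p_e+tr_e$ of sheet $m$ is the point $p_{\hat e}+tr_{\hat e}$ of sheet $m+1$. The coordinates of this point in $\Sigma$ and in $\Sigma^R$ differ by $O(\varepsilon_m)$, so evaluating there gives $\tau_{m+1}-\tau_m=O(\varepsilon_m)$. Hence $\tau_m$ has limits $\tau_\pm$ as $m\to\pm\infty$, and $X-X^R-\tau_\pm=O(\varepsilon_m)$, with all derivatives. The surface $R_t$ is periodic, and $|x_3|$ is comparable to $|m|$ on sheet $m$ for $|m|$ large. Therefore the two limit ends of $M_t$ are normal graphs over halves of $R_t+\tau_\pm$, for exponentially decaying functions. By Lemma~\ref{le:riem}, these are half Riemann surfaces.

\medskip

It remains to distinguish the members of the family. The flux along a loop is the period of the form obtained from (\ref{eq:omega}) by multiplying $a^2$, $b^2$ and $ab$ by $-i$. Around the waist $e\in E_2^+$, it equals
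\[
\left(-8\pi t^2\,\overline{F_e},\ 4\pi t\,V_e\right)=\left(8\pi i\,t^2,\ -4\pi t\right).
\]
Planar ends have no flux, so up to sign this is the flux along every simple loop which separates the two limit ends. It makes the angle $\arctan(2t)$ with the line normal to the planar ends. This angle is invariant under similarities, so no two of the surfaces $M_t$ are similar.
\end{proof}

\end{document}
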